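\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,paralist}
\usepackage[margin=22mm]{geometry}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref,cleveref}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\calO}{\mathcal O}
\newcommand{\calF}{\mathcal F}
\newcommand{\calR}{\mathcal R}
\newcommand{\SSR}{\mathsf{SSR}}
\newcommand{\Sign}{\mathsf{Sign}}
\newcommand{\Decide}{\mathsf{Decide}}
\newcommand{\Find}{\mathsf{Find}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\len}{\mathsf{len}}
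\newcommand{\supp}{\mathsf{supp}}
\newcommand{\eps}{\varepsilon}

\title{The smoothed complexity of the Sum of Square Roots Problem is polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The Sum of Square Roots Problem is a basic decision problem of computational geometry. It goes back to Garey, Graham and Johnson \cite{GGJ}, and it asks for the sign of an integer combination of square roots of integers. In this paper, we prove that it has polynomial complexity as soon as one random bit is added to each radicand. We also prove that Euclidean shortest paths and matchings can be computed exactly, in expected polynomial time, as soon as the $n$ input points are perturbed by $\calO(\log n)$ random bits each.

Whether the problem can be solved in polynomial time is a long-standing open question (see \cite[Problem 33]{TOPP}). One can test efficiently whether the sum is zero \cite{BFHT,Blomer}. However, the general separation bounds allow a non-zero sum of $k$ square roots to have about $2^k$ leading zero digits \cite{BFMS}, and the best complexity upper bound that we know places the problem in the counting hierarchy (Allender \emph{et al.} \cite{ABKM}). Better bounds exist for small radicands \cite{Cheng}, for radicands of a special shape \cite{KS}, and, with an ineffective constant, for fixed radicands \cite{EHS}. The unary version is in $\mathsf{P/poly}$ \cite{BD}. Because of this difficulty, the Euclidean shortest path problem is not known to be in $\mathsf P$, and the Euclidean traveling salesman and minimum-weight triangulation problems are not known to be in $\mathsf{NP}$ \cite{GGJ,MR}.

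We settle the average-case and smoothed forms of the question. We do not settle its worst-case form. In a smoothed analysis \cite{ST}, an adversary chooses an instance, which is then slightly perturbed at random. Since the question concerns bit complexity, our perturbations are discrete, and the perturbed instance must be solved exactly, whatever it turns out to be.

An instance of Problem $\SSR$ consists of integers $k,b\geqslant1$, radicands $a_1,\dots,a_k\in[1,2^b]$, non-zero coefficients $c_1,\dots,c_k$ and a threshold $L$. All are integers, and $|c_i|,|L|\leqslant 2^b$. The task is to find the sign ($+$, $0$ or $-$) of
\[S=c_1\sqrt{a_1}+\dots+c_k\sqrt{a_k}-L.\]
An \emph{$N$-perturbed instance} is one where $a_i=\alpha_i+u_i$, with the $u_i$ independent and uniform in $\{0,\dots,N-1\}$. The integers $\alpha_i\in[1,2^b-N+1]$, $c_i$ and $L$ are arbitrary, but are fixed before the $u_i$ are drawn. In the same way, a list of points of $\bbZ^d$ is \emph{$N$-perturbed} if it is obtained from a fixed list by adding such a variable, independently, to each coordinate.

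A \emph{network problem} asks for a graph of least Euclidean length among certain feasible graphs on $n$ given points. The precise definition is in \Cref{sec:networks}. Its \emph{weighted version} is the same problem with the distances replaced by given non-negative rational weights.

We prove the following (see \Cref{thm:onebit,thm:linear,thm:networks}).

\begin{mainthm}
There is a deterministic algorithm for $\SSR$, correct on all inputs, whose running time $T$ has the following properties, where $B=\Theta(b+\log k)$.
\begin{enumerate}[(i)]
\item On every $2$-perturbed instance, $\bbE[T^\theta]=\calO\big((k^2B\log B)^\theta\big)$ for each fixed $\theta\in(0,1/2)$.
\item On every $N$-perturbed instance with $N\geqslant2^{18}k^2$, $\bbE[T]=\calO(kB\log B)$.
\end{enumerate}
Moreover, consider a network problem with sparse feasible graphs, whose weighted version can be solved in polynomial time. There is a polynomial $P$ such that, on $N$-perturbed points with $N\geqslant P(n)$, one can decide in expected polynomial time whether the optimal length is at most a given integer. If the feasible graphs have bounded degree, one can also compute an exactly optimal graph in expected polynomial time.
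\end{mainthm}

A polynomial bound on some positive moment of $T$, as in (i), is the usual definition of polynomial average-case or smoothed complexity \cite{Levin,BV}. The uniform distribution on $[1,2^b]^k$ is a mixture of $2$-perturbed instances, so (i) covers it for all $k$ and $b$.

The closest earlier results that we know concern continuous perturbations. Erickson, van der Hoog and Miltzow \cite{EHM} bound the precision needed by real RAM algorithms in that model. Beier and V\"ocking \cite{BV} bound the gap between the two best solutions of a binary optimization problem, in the spirit of the isolation lemma \cite{MVV}. With discrete perturbations, such arguments show that low precision suffices except with probability $N^{-\Omega(1)}$. The exceptional inputs may cost about $2^k$, so this gives a polynomial expectation only with $\Omega(k)$ random bits per number. The case where the \emph{signs} of the $c_i$ are uniformly random is also easy, because the non-zero values of $S$ are permuted by the Galois group and their product is an integer. That remark says nothing about sums of lengths. We know of no earlier polynomial bound in the settings of the Main Theorem.

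Our method is taken from the work of Bassino, Jug\'e, Nicaud and Weil \cite{BJNW} on the Word Problem in matrix groups. They evaluate a random word modulo an integer, and run an exact algorithm only if the result is the identity. To show that this rarely happens, they cut off a prefix so short that its value is determined by its residue. Whatever the rest of the word is, only one value of the prefix is then bad, and no single value is likely. Here the modulus is replaced by a numerical precision, and the prefix by $m$ terms of the sum. The values of such a piece are determined by their first $4^mB$ digits, while each of them has probability exponentially small in $m$. Separating the values of a random sum by a norm argument is itself an old device; see Garsia \cite{Garsia}.

Two further steps are needed. First, the exact algorithm is exponential, so a single test does not suffice, and we apply the argument at every precision (\Cref{sec:ssr}). Second, in a network problem the sum is chosen by the optimization, after the random bits are known. We therefore have to find a short piece inside the optimal graph, and to show that the rest of that graph has few possible lengths (\Cref{sec:networks}). The latter argument extends the conditioning used in \cite{MVV,BV} from one variable to $m$ points.

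The classical examples are covered (see \Cref{sec:examples}).

\begin{maincor}
Suppose that each of the $n$ input points is perturbed by $\calO(\log n)$ random bits, with a large enough implied constant. Then shortest paths in geometric graphs, shortest paths among polygonal obstacles in the plane, and minimum-length perfect matchings can be computed exactly in expected polynomial time.

The decision versions of the Euclidean traveling salesman and minimum-weight triangulation problems can be solved in expected polynomial time with an $\mathsf{NP}$ oracle. Their positive instances have certificates that can be checked, without the oracle, in expected polynomial time.
\end{maincor}

Finally, \Cref{sec:lower} shows that (ii) is optimal up to a logarithmic factor, and that extending (i) to an exponent $\theta>1$ would give an exponential speed-up in the worst case.

\subsubsection*{Notational Convention}
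Logarithms are in base $2$, and $|x|$ denotes the absolute value of a number or the Euclidean norm of a vector. Each of \Cref{sec:ssr,sec:networks} fixes an integer $B\geqslant2$, computed from the size of the instance, and we write
\[\eps_r=2^{-2^rB}\qquad(r\geqslant1).\]

\section{Preliminaries}

\subsection{Complexity model and basic facts}

Running times count bit operations. All our algorithms are deterministic, and they stop with the correct answer on every input. Probabilities refer to the perturbation only.

We use the following known results. Item (i) combines \cite{HvdH} with Newton iteration \cite{BZ}. Item (ii) is due to Besicovitch \cite{Bes} and Item (iii) to Jarn\'ik \cite{Jarnik}. Item (iv) follows from \cite[Theorem 6.2.1]{Mat} when $s\geqslant t$, and is trivial otherwise.

\begin{proposition}\label{prop:facts}
\begin{enumerate}[(i)]
\item Products and integer square roots of $t$-bit integers can be computed in time $\calO(t\log t)$.
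\item The square roots of the squarefree positive integers are linearly independent over $\bbQ$.
\item A convex polygon with vertices in $\bbZ^2$ and perimeter $\ell$ has $\calO(\ell^{2/3})$ vertices.
\item A list of $s\geqslant1$ real polynomials of degree at most $c$, in $t\geqslant2$ variables, takes at most $(50cs)^t$ sign vectors in $\{-,0,+\}^s$.
\end{enumerate}
\end{proposition}

\subsection{Square classes and short pieces}

The \emph{class} $\cl(a)$ of a positive integer $a$ is the squarefree integer $s$ such that $a=sz^2$ for some integer $z$. Let $\calR$ be the additive group generated by the square roots of the positive integers. By \Cref{prop:facts}~(ii), each $x\in\calR$ is uniquely a sum $\sum_s\gamma_s\sqrt s$, with $s$ squarefree and $\gamma_s\in\bbZ$. We let
\[\supp(x)=\{s:\gamma_s\neq0\},\qquad \|x\|=\sum_s|\gamma_s|\sqrt s.\]
Note that $\|x+y\|\leqslant\|x\|+\|y\|$. The next two lemmas are classical \cite{BFHT,BFMS}.

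\begin{lemma}\label{lem:zero}
Given an instance of $\SSR$, one can decide whether $S=0$ with $\calO(k^2)$ arithmetic operations and integer square roots, on integers of $\calO(b+\log k)$ bits.
\end{lemma}

\begin{proof}
View $-L$ as one more term, with radicand $1$. Two radicands have the same class if and only if their product is a square, so we can group the terms by class without factoring. By \Cref{prop:facts}~(ii), $S=0$ if and only if each group has sum zero. If $a$ is one radicand of a group, this means that the integer $\sum c_i\sqrt{aa_i}$, summed over the group, is zero.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $x\in\calR$ be non-zero, with $\|x\|\leqslant2^B$ and $|\supp(x)|\leqslant r$. Then $|x|\geqslant2\eps_r$.
\end{lemma}

\begin{proof}
The number $x$ is an algebraic integer of degree at most $2^r$, and its conjugates have absolute value at most $\|x\|$. Their product is a non-zero integer. Hence $|x|\geqslant2^{-(2^r-1)B}\geqslant2\eps_r$.
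\end{proof}

The following consequence is our version of the prefix argument of \cite{BJNW}. Nothing is assumed about the arithmetic nature of $\kappa$ or $Z$.

\begin{corollary}\label{cor:piece}
Let $V\subseteq\calR$ be such that $\|y-y'\|\leqslant2^B$ and $|\supp(y-y')|\leqslant r$ for all $y,y'\in V$. For each real number $\kappa$, at most one $y\in V$ satisfies $|y-\kappa|<\eps_r$.

In particular, if $Y$ is a random variable with values in $V$, and $Z$ is a real random variable independent of $Y$, then
\[\bbP[\,|Y+Z|<\eps_r]\leqslant\max_{y\in V}\bbP[Y=y].\]
\end{corollary}

\begin{proof}
Two such elements differ by less than $2\eps_r$, so they are equal by \Cref{lem:sep}. For the second statement, condition on $Z$.
\end{proof}

\subsection{The class of a perturbed number}

A perturbed radicand, or a perturbed squared distance, rarely falls into a prescribed class. We need bounds that do not depend on the size of the unperturbed data.

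\begin{lemma}\label{lem:class}
Let $s$ be a squarefree positive integer.
\begin{enumerate}[(i)]
\item If $a$ is uniform among $N$ consecutive positive integers, then $\bbP[\cl(a)=s]\leqslant2N^{-1/2}$.
\item Let $d\geqslant2$, let $q\in\bbZ^d$, and let $p$ be uniform in an integer translate of $\{0,\dots,N-1\}^d$. Then
\[\bbP[\,p\neq q\text{ and }\cl(|p-q|^2)=s]\leqslant C_dN^{-1/3},\]
where $C_d$ depends only on $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $a=sz^2$ with $z>0$, then $z$ lies in a fixed interval of length at most $\sqrt N$. So it has at most $\sqrt N+1\leqslant2\sqrt N$ possible values.

(ii) The distance $|p-q|$ lies in a fixed interval of length at most $N\sqrt d$. Thus, if $|p-q|^2=sz^2$ with $z>0$, the integer $z$ has at most $N\sqrt d+1$ possible values. Fix $z$ and the last $d-2$ coordinates of $p$. The first two coordinates then lie on a circle, possibly reduced to a point, and in a square of side $N$. If there are at least three such lattice points, they are the vertices of a convex polygon of perimeter at most $4N$. By \Cref{prop:facts}~(iii), there are $\calO(N^{2/3})$ of them. Altogether $\calO(N\cdot N^{d-2}\cdot N^{2/3})$ of the $N^d$ positions qualify.
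\end{proof}

\section{Solving the Sum of Square Roots Problem}\label{sec:ssr}

We first recall the standard algorithm. We then analyze it with one random bit per radicand, and with $\calO(\log k)$ random bits. We end with a special case.

In this section, $B=2b+\lceil\log(k+1)\rceil+1$. Then $\|S\|\leqslant2^{B-1}$, and the same bound holds for every partial sum of $S$. So the size conditions of \Cref{lem:sep} and \Cref{cor:piece} hold for all the numbers considered below.

\subsection{The standard algorithm}

The algorithm evaluates $S$ with increasing precision, as is usual in exact geometric computation. The zero test is postponed until the first evaluation has failed.

\medskip
\begin{algorithm}[H]
\caption{\bf Algorithm $\Sign$}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{an instance of $\SSR$}
\Output{the sign of $S$}
\For{$j=2,3,\dots$}{
 compute a rational number $\tilde S$ with $|\tilde S-S|\leqslant\eps_{2j}/4$\;
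 \lIf{$|\tilde S|>\eps_{2j}/2$}{\Return the sign of $\tilde S$}
 \If{$j=2$}{run the test of \Cref{lem:zero}, and \Return $0$ if $S=0$\;}
}
\end{algorithm}
\medskip

\begin{proposition}\label{prop:sign}
Algorithm $\Sign$ solves $\SSR$. The evaluation in round $j$ takes time $\calO(j4^j\,kB\log B)$. The zero test takes time $\calO(k^2B\log B)$, and is run only if $|S|<\eps_4$. For $j\geqslant2$, round $j+1$ is reached only if $0<|S|<\eps_{2j}$, which forces $2j\leqslant k$.
\end{proposition}

\begin{proof}
If $|\tilde S|>\eps_{2j}/2$, then $S$ and $\tilde S$ have the same sign. Otherwise $|S|<\eps_{2j}$. Round $j$ needs $\calO(4^jB)$ digits of each square root, so the costs follow from \Cref{prop:facts}~(i) and \Cref{lem:zero}. Finally, $|\supp(S)|\leqslant k+1$, so by \Cref{lem:sep} the inequalities $0<|S|<\eps_{2j}$ imply $2j<k+1$.
\end{proof}

In the worst case, this gives a running time of $2^k(kb)^{\calO(1)}$.

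\subsection{One random bit per radicand}

Consider a $2$-perturbed instance, and define the \emph{increments}
\[d_i=c_i\big(\sqrt{\alpha_i+1}-\sqrt{\alpha_i}\big).\]
Then $S=S_0+\sum_iu_id_i$, where $S_0$ is not random. The analysis rests on a dichotomy. Either the increments span a large space, and a short piece is spread out, or they span a small space, and $S$ has small degree.

\begin{proposition}\label{prop:onebit}
For every $2$-perturbed instance and every $m\geqslant1$, we have $\bbP[\,0<|S|<\eps_{2m}]\leqslant2^{-m}$.
\end{proposition}

\begin{proof}
The integer $\alpha_i(\alpha_i+1)$ lies strictly between two consecutive squares. So $\alpha_i$ and $\alpha_i+1$ have different classes, and $\supp(d_i)=\{\cl(\alpha_i),\cl(\alpha_i+1)\}$. Let $\rho$ be the dimension of the $\bbQ$-vector space spanned by the increments.

Suppose that $\rho\geqslant m$. Choose a set $I$ of $m$ indices whose increments are linearly independent, and let $Y=\sum_{i\in I}u_id_i$. This variable is uniform on $2^m$ values, and is independent of $S-Y$. The difference of two of its values has a support of size at most $2m$. \Cref{cor:piece} gives $\bbP[\,|S|<\eps_{2m}]\leqslant2^{-m}$.

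Suppose that $\rho<m$. Every increment is a rational combination of $\rho$ fixed increments, so the union of the sets $\supp(d_i)$ has at most $2\rho$ elements. This union contains $\cl(a_i)$ for every $i$ and every outcome. Hence $|\supp(S)|\leqslant2\rho+1\leqslant2m$. By \Cref{lem:sep}, the event $0<|S|<\eps_{2m}$ is empty.
\end{proof}

\begin{theorem}\label{thm:onebit}
Fix $\theta\in(0,1/2)$. On every $2$-perturbed instance, the running time $T$ of Algorithm $\Sign$ satisfies $\bbE[T^\theta]=\calO\big((k^2B\log B)^\theta\big)$.
\end{theorem}

\begin{proof}
If the algorithm stops in round $j$, then $T=\calO(j4^j\,k^2B\log B)$ by \Cref{prop:sign}. For $j\geqslant3$, this has probability at most $2^{1-j}$ by \Cref{prop:onebit}. The series $\sum_j(j4^j)^\theta2^{-j}$ converges, since $4^\theta<2$.
\end{proof}

\subsection{Quasi-linear expected time}

With more random bits, the first $m$ terms always form a suitable piece.

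\begin{proposition}\label{prop:many}
Let $N\geqslant2^{18}k^2$. For every $N$-perturbed instance and $1\leqslant m\leqslant k$, we have
\[\bbP[\,|S|<\eps_{2m}]\leqslant\Big(\frac m{32k}\Big)^{m/2}.\]
\end{proposition}

\begin{proof}
Let $Y=\sum_{i\leqslant m}c_i\sqrt{a_i}$. Each value of $Y$ has a support of size at most $m$. By \Cref{cor:piece}, it suffices to bound $\bbP[Y=y]$ for a fixed value $y$.

Call an index $i\leqslant m$ \emph{old} if $\cl(a_i)$ belongs to $\supp(y)\cup\{\cl(a_1),\dots,\cl(a_{i-1})\}$, and \emph{new} otherwise. Suppose that $Y=y$. If $i$ is new, its term must be cancelled, so some later index has the same class, and that index is old. Distinct new indices have distinct classes. Therefore at least $m/2$ indices are old.

Given $a_1,\dots,a_{i-1}$, the index $i$ is old with probability at most $4mN^{-1/2}\leqslant1$, by \Cref{lem:class}~(i). A union bound over the sets of $\lceil m/2\rceil$ indices gives
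\[\bbP[Y=y]\leqslant2^m\big(4mN^{-1/2}\big)^{m/2}=\big(16mN^{-1/2}\big)^{m/2}\leqslant\Big(\frac m{32k}\Big)^{m/2}.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:linear}
On every $N$-perturbed instance with $N\geqslant2^{18}k^2$, Algorithm $\Sign$ runs in expected time $\calO(kB\log B)$.
\end{theorem}

\begin{proof}
We use \Cref{prop:sign}. The case $k=1$ is immediate, so let $k\geqslant2$. The first evaluation costs $\calO(kB\log B)$. By \Cref{prop:many} with $m=2$, the zero test is run with probability at most $1/(16k)$, so its expected cost is $\calO(kB\log B)$. For $j\geqslant2$, round $j+1$ is reached with probability at most $32^{-j/2}$. Since $4<\sqrt{32}$, the series $\sum_j(j+1)4^{j+1}32^{-j/2}$ converges.
\end{proof}

\subsection{A special case: independent increments}

One random bit is enough for a polynomial \emph{expectation} when the increments are linearly independent. This holds, for instance, if the $2k$ integers $\alpha_i$ and $\alpha_i+1$ have distinct classes. The proof uses Plotkin's argument from coding theory.

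\begin{proposition}\label{prop:plotkin}
On a $2$-perturbed instance whose increments are linearly independent over $\bbQ$, Algorithm $\Sign$ runs in expected time $(kb)^{\calO(1)}$.
\end{proposition}

\begin{proof}
Let $m\leqslant k$, and fix $u_{m+1},\dots,u_k$. Let $E\subseteq\{0,1\}^m$ be the set of choices of $(u_1,\dots,u_m)$ for which $|S|<\eps_m$. Suppose that two distinct elements of $E$ differ in at most $m/2$ positions. The corresponding values of $S$ then differ by a non-zero number whose support has size at most $m$. This contradicts \Cref{lem:sep}.

Written as vectors in $\{\pm1\}^m$, the elements of $E$ therefore have pairwise negative inner products. There are at most $m+1$ such vectors in $\bbR^m$, so $\bbP[\,|S|<\eps_m]\leqslant(m+1)2^{-m}$. By \Cref{prop:sign}, round $j+1$ is reached with probability at most $(2j+1)4^{-j}$ if $4\leqslant2j\leqslant k$, and never if $2j>k$. Each round thus has polynomial expected cost, and there are $\calO(k)$ rounds.
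\end{proof}

\section{Euclidean network problems}\label{sec:networks}

A \emph{network problem} comes with constants $d\geqslant2$, $c\geqslant1$ and $\Delta\geqslant1$. An instance consists of $n\geqslant2$ points $p_1,\dots,p_n\in\bbZ^d$, together with auxiliary data that are never perturbed. The integer $n$ and the auxiliary data determine two things.
\begin{itemize}
\item A list of at most $cn^c$ real polynomials of degree at most $c$ in the coordinates of the points. The list includes the differences of corresponding coordinates of any two points. The vector $\tau$ of the signs of these polynomials is the \emph{type} of the configuration.
\item For each type $\tau$, a family $\calF(\tau)$ of \emph{feasible} graphs on $\{1,\dots,n\}$.
\end{itemize}
The problem is \emph{sparse} if every subgraph of a feasible graph has at most $\Delta$ times as many edges as vertices. It has \emph{bounded degree} if feasible graphs have maximum degree at most $\Delta$. The second property implies the first.

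The length of a graph $F$ is $\len(F)=\sum_{vw\in F}|p_v-p_w|$. Let $\lambda_1<\lambda_2$ be the two smallest \emph{distinct} lengths of feasible graphs. Any event that mentions $\lambda_i$ is understood to be false when $\lambda_i$ does not exist. The \emph{decision problem} asks whether $\lambda_1\leqslant L$, for an integer $L$ fixed before the perturbation. The \emph{search problem} asks for a feasible graph of length $\lambda_1$.

Let $2^b$ bound $|L|$ and the absolute values of the coordinates, for all outcomes of the perturbation. In this section,
\[B=b+\lceil\log(dn^2)\rceil+3,\qquad r=13\Delta^2,\qquad \eta=C_dN^{-1/3}.\]
The sum of all the distances between the points is at most $2^{B-2}$. So the size conditions of \Cref{lem:sep} and \Cref{cor:piece} again hold throughout.

\subsection{Short pieces of a network}\label{sec:pieces}

In this subsection, we fix a set $I$ of $m\geqslant1$ vertices, and we condition on the positions of the other points. Only $p_I=(p_v)_{v\in I}$ is random.

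A \emph{local form of width $D$} is a function
\[\Phi(p_I)=\sum_{v\in I}\sum_{w\notin I}\sigma_{vw}\,|p_v-p_w|,\qquad\sigma_{vw}\in\{-1,0,1\},\]
where, for each $v$, at most $D$ coefficients $\sigma_{vw}$ are non-zero. We say that $p_I$ is \emph{visible} in $\Phi$ if, for each $v\in I$, there is a $w$ such that $\sigma_{vw}\neq0$, $p_v\neq p_w$ and $\cl(|p_v-p_w|^2)\in\supp(\Phi(p_I))$.

\begin{lemma}\label{lem:local}
For each local form $\Phi$ of width $D$ and each real number $\kappa$,
\[\bbP\big[\,p_I\text{ is visible in }\Phi\text{ and }|\Phi(p_I)-\kappa|<\eps_{2Dm}\big]\leqslant(D^2m\eta)^m.\]
\end{lemma}

\begin{proof}
Each value of $\Phi$ has a support of size at most $Dm$. By \Cref{cor:piece}, at most one value $y$ satisfies $|y-\kappa|<\eps_{2Dm}$. On the event considered, $\Phi(p_I)=y$. Hence, for each $v\in I$, the squared distance from $p_v$ to one of at most $D$ fixed points has its class in the fixed set $\supp(y)$. By \Cref{lem:class}~(ii), this has probability at most $D\cdot Dm\cdot\eta$. These $m$ conditions concern independent points.
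\end{proof}

The rest of a nearly optimal graph depends on $p_I$, so we cannot treat its length as a constant. We show instead that this length belongs to a short list.

A \emph{pattern of width $D$} is a set $\pi$ of edges between $I$ and its complement, with at most $D$ edges at each vertex of $I$. A graph $F$ \emph{has pattern $\pi$} if $\pi$ is exactly the set of its edges that meet $I$. In that case $\len(F\setminus\pi)$ does not depend on $p_I$. For a type $\tau$, let $K(\tau,\pi)$ consist of the two smallest distinct values of $\len(F\setminus\pi)$, as $F$ ranges over the graphs of $\calF(\tau)$ with pattern $\pi$. This set has fewer than two elements if fewer values occur. It does not depend on $p_I$ either.

\begin{lemma}\label{lem:list}
As $p_I$ varies, at most $(50c^2n^c)^{dm}$ types occur. There are at most $n^{Dm}$ patterns of width $D$. If the configuration has type $\tau$, and $F\in\calF(\tau)$ has pattern $\pi$ and length $\lambda_1$ or $\lambda_2$, then $\len(F\setminus\pi)\in K(\tau,\pi)$.
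\end{lemma}

\begin{proof}
The first bound is \Cref{prop:facts}~(iv), with $dm$ variables. For the second, each vertex of $I$ chooses at most $D$ neighbors among at most $n-1$ vertices. If the last assertion failed, there would be two feasible graphs with pattern $\pi$, with distinct lengths, both shorter than $F$. This is impossible when $\len(F)\in\{\lambda_1,\lambda_2\}$.
\end{proof}

\subsection{Near ties are rare}

The next two propositions hold for a constant $C_0$ that depends only on $d$, $c$ and $\Delta$, with
\[\beta=C_0\,n^{cd+4\Delta+2}\,N^{-1/3}.\]
In both proofs, a near tie forces many classes to appear, and these classes supply a visible piece.

\begin{proposition}\label{prop:threshold}
For a sparse network problem on $N$-perturbed points, and for every $m\geqslant1$,
\[\bbP\big[\,0<|\lambda_i-L|<\eps_{rm}\text{ for some }i\in\{1,2\}\big]\leqslant\beta^m.\]
This event is empty if $m>n$.
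\end{proposition}

\begin{proof}
The type tells which points coincide. So we may delete the edges of length zero from all feasible graphs. This changes no length and preserves sparsity.

Suppose that the event holds, and let $F$ be feasible, of length $\lambda_i$. By \Cref{lem:sep}, $|\supp(\lambda_i-L)|>rm$. Thus $F$ has at least $rm$ edges, and hence at least $rm/\Delta=13\Delta m$ non-isolated vertices. Their average degree is at most $2\Delta$, so at least half of them have degree at most $4\Delta$. Since $13\Delta/2\geqslant4\Delta+1$, we can greedily choose among the latter a set $I$ of $m$ pairwise non-adjacent vertices. In particular, $m\leqslant n$.

The edges of $F$ that meet $I$ form a pattern $\pi$ of width $4\Delta$. Let $\Phi_\pi$ be the local form that gives the total length of $\pi$. Its terms are positive, so no class cancels, and $p_I$ is visible in $\Phi_\pi$. By \Cref{lem:list}, there is a $\kappa\in K(\tau,\pi)$ such that
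\[|\Phi_\pi(p_I)-(L-\kappa)|<\eps_{rm}\leqslant\eps_{8\Delta m}.\]

We now take a union bound. There are at most $n^m$ sets $I$. Fix one, and condition on the other points. The possible triples $(\tau,\pi,\kappa)$ then form a fixed list, of size at most $2(50c^2n^c)^{dm}n^{4\Delta m}$. Applying \Cref{lem:local} to each triple, we bound the probability by
\[2\,\big(n\cdot(50c^2n^c)^d\cdot n^{4\Delta}\cdot16\Delta^2m\eta\big)^m.\]
Since $m\leqslant n$, this is at most $\beta^m$ for a suitable $C_0$.
\end{proof}

When two graphs are compared, classes may cancel, and the piece must be chosen with more care.

\begin{proposition}\label{prop:gap}
For a network problem of bounded degree on $N$-perturbed points, and for every $m\geqslant1$,
\[\bbP[\,\lambda_2-\lambda_1<\eps_{rm}]\leqslant\beta^m.\]
This event is empty if $m>n$.
\end{proposition}

\begin{proof}
Suppose that the event holds. Let $F$ and $F'$ be feasible, of lengths $\lambda_1$ and $\lambda_2$, and let $x=\lambda_2-\lambda_1$. By \Cref{lem:sep}, $|\supp(x)|>rm$. For each vertex $v$, let
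\[f_v=\sum_{w\,:\,vw\in F'}|p_v-p_w|-\sum_{w\,:\,vw\in F}|p_v-p_w|.\]
Then $|\supp(f_v)|\leqslant2\Delta$ and $\sum_vf_v=2x$. So, for each $s\in\supp(x)$, we can choose a vertex $v(s)$ such that $s\in\supp(f_{v(s)})$. Each vertex is chosen at most $2\Delta$ times.

For distinct $s,s'\in\supp(x)$, draw an arrow from $s$ to $s'$ if $s'\in\supp(f_{v(s)})$, or if $v(s')$ is adjacent to $v(s)$ in $F\cup F'$. The first case includes the case $v(s')=v(s)$. At most $2\Delta+(2\Delta)^2\leqslant6\Delta^2$ arrows leave each class, so the underlying undirected graph has average degree at most $12\Delta^2$. By Tur\'an's theorem, it has an independent set of size at least $rm/(12\Delta^2+1)\geqslant m$. Let $\Sigma$ be an independent set of size $m$, and let $I=\{v(s):s\in\Sigma\}$.

The set $I$ consists of $m$ distinct vertices, so $m\leqslant n$. They are pairwise non-adjacent in $F\cup F'$. Hence $F$ and $F'$ have patterns $\pi$ and $\pi'$ of width $\Delta$, and
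\[\sum_{v\in I}f_v=\Phi(p_I),\qquad\text{where }\Phi=\Phi_{\pi'}-\Phi_\pi\]
is a local form of width $2\Delta$. Each $s\in\Sigma$ lies in $\supp(f_{v(s)})$, and in $\supp(f_v)$ for no other $v\in I$. It follows that $s\in\supp(\Phi(p_I))$. Moreover, $s$ is the class of the squared length of an edge at $v(s)$ that belongs to exactly one of $\pi$ and $\pi'$. Thus $p_I$ is visible in $\Phi$. By \Cref{lem:list}, there are $\kappa\in K(\tau,\pi)$ and $\kappa'\in K(\tau,\pi')$ such that
\[|\Phi(p_I)-(\kappa-\kappa')|=x<\eps_{rm}\leqslant\eps_{4\Delta m}.\]

As before, we fix $I$, condition on the other points, and apply \Cref{lem:local} to each tuple $(\tau,\pi,\pi',\kappa,\kappa')$. The probability is at most
\[4\,\big(n\cdot(50c^2n^c)^d\cdot n^{2\Delta}\cdot4\Delta^2m\eta\big)^m,\]
which is at most $\beta^m$ for a suitable $C_0$.
\end{proof}

\subsection{Algorithms with polynomial expected time}

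The algorithms call a \emph{solver} for the weighted version. Given the instance and non-negative rational weights on the pairs of vertices, the solver returns a feasible graph of least weight, or reports that no graph is feasible. In the latter case we stop at once.

\medskip
\begin{algorithm}[H]
\caption{\bf Algorithm $\Decide$}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{an instance and an integer $L$}
\Output{whether $\lambda_1\leqslant L$}
\For{$j=1,2,\dots$}{
 round the distances to non-negative rationals, with total error at most $\eps_{rj}/4$\;
 call the solver, obtaining a graph $F$ of weight $W$\;
 \lIf{$W>L+\eps_{rj}/2$}{\Return \textsf{No}}
 \lIf{$W<L-\eps_{rj}/2$ or $\len(F)=L$}{\Return \textsf{Yes}}
}
\end{algorithm}
\medskip

The equality $\len(F)=L$ is tested as in \Cref{lem:zero}.

\begin{lemma}\label{lem:decide}
The answers of Algorithm $\Decide$ are correct. It reaches round $j+1$ only if $0<|\lambda_i-L|<\eps_{rj}$ for some $i\in\{1,2\}$.
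\end{lemma}

\begin{proof}
Let $\eps=\eps_{rj}$. We have $|W-\len(F)|\leqslant\eps/4$ and $|W-\lambda_1|\leqslant\eps/4$, so the answers are correct. Suppose that round $j$ gives no answer. Then $|\lambda_1-L|<\eps$, and we are done unless $\lambda_1=L$. In that case $L<\len(F)\leqslant L+\eps/2$, and hence $0<\lambda_2-L<\eps$.
\end{proof}

For the search problem, we must certify that a graph is optimal, although exponentially many graphs may be tied with it. We do so by convexity. Group the non-zero distances by the class of their squares, as in \Cref{lem:zero}. Choose one distance in each group, and call these $x_1,\dots,x_h$. We may assume that $h\geqslant1$, since otherwise every feasible graph is optimal.

A pair $e$ in group $i$ has length $\gamma_ex_i$, where $\gamma_e$ is a positive rational number that is easy to compute. For $y\in\bbR^h$, give this pair the weight $\gamma_ey_i$, and give weight $0$ to the pairs of length zero. Let $w_y(F)$ be the resulting weight of $F$. It is linear in $y$, and $w_x=\len$ for $x=(x_1,\dots,x_h)$. Let $e_1,\dots,e_h$ be the standard basis of $\bbR^h$.

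\medskip
\begin{algorithm}[H]
\caption{\bf Algorithm $\Find$}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{an instance}
\Output{a feasible graph of length $\lambda_1$}
\For{$j=1,2,\dots$}{
 $\delta\gets2^{-B-3}\eps_{rj}$\;
 compute $z\in\bbQ^h$ with $\sum_i|z_i-x_i|\leqslant\delta$\;
 $Q\gets\{z\pm\delta e_i:1\leqslant i\leqslant h\}$\;
 for each $y\in Q$, call the solver with the weights $w_y$, obtaining a graph $F_y$\;
 let $F$ be one of these graphs\;
 \lIf{$w_y(F)=w_y(F_y)$ for all $y\in Q$}{\Return $F$}
}
\end{algorithm}
\medskip

\begin{lemma}\label{lem:find}
The output of Algorithm $\Find$ has length $\lambda_1$. The algorithm reaches round $j+1$ only if $\lambda_2-\lambda_1<\eps_{rj}$.
\end{lemma}

\begin{proof}
Each $y\in Q$ satisfies $\max_i|y_i-x_i|\leqslant2\delta$. Since $x_i\geqslant1$, the weights are non-negative. The vector $x$ lies in the convex hull of $Q$. So a graph that minimizes $w_y$ for all $y\in Q$ also minimizes $w_x$.

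Each $\gamma_e$ is at most the length of $e$, so $\sum_e\gamma_e\leqslant2^B$. Hence $w_y$ and $\len$ differ by at most $\eps_{rj}/4$ on every graph, and $\len(F_y)\leqslant\lambda_1+\eps_{rj}/2$. Unless $\lambda_2-\lambda_1<\eps_{rj}$, all the graphs $F_y$ therefore have length $\lambda_1$. The numbers $x_i$ are linearly independent over $\bbQ$, so graphs of equal length have equal weight $w_y$ for every $y$. The test then succeeds.
\end{proof}

\begin{theorem}\label{thm:networks}
Consider a sparse network problem with a polynomial-time solver. There is a constant $C$ such that, on $N$-perturbed points with
\[N\geqslant C\,n^{3(cd+4\Delta+2)},\]
Algorithm $\Decide$ solves the decision problem in expected polynomial time. If the problem has bounded degree, Algorithm $\Find$ solves the search problem in expected polynomial time. The same holds relative to any oracle used by the solver.
\end{theorem}

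\begin{proof}
By \Cref{lem:decide,lem:find} and \Cref{prop:threshold,prop:gap}, both algorithms are correct and stop within $n+1$ rounds. Each reaches round $j+1$ with probability at most $\beta^j$.

Let $\ell$ bound $n$, $b$ and the size of the input. Round $j$ performs polynomially many arithmetic operations and solver calls, on numbers of $\calO(2^{rj}B)$ bits. So it takes time $\calO\big((2^{rj}\ell)^A\big)$, for a constant $A$ that depends only on the problem and the solver. Choose $C=(2^{rA+1}C_0)^3$, so that $\beta\leqslant2^{-rA-1}$. The expected time is then at most a constant times
\[\sum_{j\geqslant1}(2^{rj}\ell)^A\beta^{j-1}\leqslant2^{rA}\ell^A\sum_{j\geqslant1}2^{1-j}=\calO(\ell^A).\qedhere\]
\end{proof}

The required size of the perturbation does not depend on $b$. It can thus be exponentially small compared with the diameter of the point set.

\subsection{Special cases: paths, matchings, tours and triangulations}\label{sec:examples}

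\paragraph{Shortest paths}
The auxiliary data are a graph and two of its vertices, and the feasible graphs are the simple paths between them. The degree is at most $2$, and Dijkstra's algorithm is a solver.

For paths among obstacles in the plane, the auxiliary data list the vertices of each polygon, and name the two endpoints. We add the orientation determinants of all triples of points to the list of polynomials. The type then determines whether the polygons are simple and disjoint; if they are not, no graph is feasible. It also determines the visibility graph, whose simple paths between the endpoints are the feasible graphs.

\paragraph{Matchings and spanning trees}
Perfect matchings have degree $1$, and Edmonds' algorithm \cite{Edmonds} is a solver. Spanning trees are sparse, so one can also decide in expected polynomial time whether a Euclidean minimum spanning tree has length at most $L$.

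\paragraph{Tours and triangulations}
Tours have degree $2$. Triangulations are planar, so they are sparse with $\Delta=3$, and the orientation determinants and coordinate differences determine which graphs are triangulations. In both cases, the weighted version can be solved in polynomial time with an $\mathsf{NP}$ oracle, and \Cref{thm:networks} applies.

Moreover, when Algorithm $\Decide$ answers \textsf{Yes} in round $j$, the pair $(F,j)$ is a certificate. To check it, one verifies that $F$ is feasible and repeats the tests of that round on $F$. This needs no oracle, and the estimate in the proof of \Cref{thm:networks} bounds its expected cost. This completes the proof of the Corollary in the introduction.

\section{Lower bounds}\label{sec:lower}

We first show that the bound of \Cref{thm:linear} cannot be improved by more than a factor $\calO(\log b)$, when the perturbation is small compared with the radicands. The statement holds even with random access to the input.

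\begin{proposition}
Let $b\geqslant8$ and $kN\leqslant2^{b/2}$. There is an $N$-perturbed instance on which every correct deterministic algorithm for $\SSR$ reads at least $k(\lfloor b/2\rfloor-2)$ input bits, whatever the perturbation is.
\end{proposition}

\begin{proof}
Let $J=\{\lceil b/2\rceil+2,\dots,b-1\}$ and $\alpha=\sum_{j\in J}2^j$. Take $\alpha_i=\alpha$ and $c_i=1$ for all $i$, and $L=\lfloor k\sqrt\alpha\rfloor$. For every perturbation, the binary digits of $a_i$ with positions in $J$ are all equal to $1$, and
\[0\leqslant S<1+\frac{kN}{2\sqrt\alpha}<2.\]
Changing one of these digits to $0$ lowers $\sqrt{a_i}$ by at least $2^{b/2+2}/(2\cdot2^{b/2})=2$, and so makes $S$ negative. Hence all $k|J|$ of these digits must be read.
\end{proof}

The second statement limits how far \Cref{thm:onebit} can be strengthened without progress on the worst case.

\begin{proposition}
Let $\theta>0$. Suppose that a deterministic algorithm for $\SSR$ satisfies $\bbE[T^\theta]\leqslant(kb)^{\calO(1)}$ on all $2$-perturbed instances. Then $\SSR$ can be solved in worst-case time $2^{k/\theta}(kb)^{\calO(1)}$.
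\end{proposition}

\begin{proof}
Given any instance, increase $b$ by $1$ and take $\alpha_i=a_i$. The given instance occurs with probability $2^{-k}$, so its running time $T$ satisfies $2^{-k}T^\theta\leqslant(kb)^{\calO(1)}$.
\end{proof}

Any $\theta>1$ would thus improve exponentially on the bound $2^k(kb)^{\calO(1)}$ of Algorithm $\Sign$. \Cref{prop:plotkin} reaches $\theta=1$ for independent increments. We do not know whether $\theta=1$ can be reached in general, nor whether a bounded number of random bits per point suffices for network problems.

\end{document}
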